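\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\EE{\mathcal{E}}
\def\gT{\gamma_{\mathrm{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Local coefficients for symplectic coverings]{Local coefficients and the $\gamma$-factors for coverings of the symplectic group}
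\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaplan's theorem on the existence and uniqueness of local $\gamma$-factors for pairs of genuine representations of $\Sp_{2n}^{(m)}\times\GL_k^{(m)}$, under the same assumptions. The proof uses neither doubling nor Rankin--Selberg integrals. We show that the representation induced from a Speh representation and an arbitrary representation $\pi$ has a twisted Jacquet module isomorphic to $\pi$. The intertwining operator therefore has a scalar local coefficient, and the Langlands--Shahidi method applies although $\pi$ may have many Whittaker models or none. We also obtain uniqueness at the places dividing $m$.
\end{abstract}
\maketitle

\section*{Introduction}

Attaching local factors to genuine representations is a basic problem in the theory of covering groups. For generic representations of linear groups, Shahidi \cite{Sh81,Sh90} extracted these factors from his local coefficient, the scalar by which an intertwining operator acts on Whittaker functionals. On a covering group such functionals are rarely unique, and the scalar becomes a matrix (see \cite{GSS}).

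For Matsumoto's coverings of the symplectic group, Kaplan \cite{Kap20} went around this obstacle by means of the generalized doubling method of \cite{CFGK}. His proof starts from the global integral and the unramified computation of \cite{Kap19}, the multiplicity one theorem of \cite{GK} and the archimedean theory of \cite{CFK}. It adds a local and global theory of Rankin--Selberg integrals for coverings of general linear groups, and obtains multiplicativity by transforming the integrals into one another. Here we show that local coefficients suffice.

Let $\Sp_{2n}^{(m)}$ be the $m$-fold covering of $\Sp_{2n}$ over a local field $F$ containing $\mu_{2m}$, and let $\GL_k^{(m)}$ be the preimage of the Siegel Levi subgroup in $\Sp_{2k}^{(m)}$.

\begin{theo}[{\cite[Theorem~1]{Kap20}}; see Theorem~\ref{thm:main}]
Assume the hypotheses of \S~\ref{sec:speh}, which hold if $m\leq2$ or $k=1$. To genuine irreducible admissible representations $\pi$ of $\Sp_{2n}^{(m)}$ and $\tau$ of $\GL_k^{(m)}$ one can attach a factor $\gamma(s,\pi\times\tau,\psi)$ with the properties in Shahidi's list, including multiplicativity and the global functional equation. These properties determine the factor uniquely.
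\end{theo}

The hypotheses concern Speh representations, and they follow from the conjectures assumed in \cite{Kap20}. The conclusion is slightly stronger than there. Uniqueness holds without the condition $|m|=1$, and $\tau$ need not be generic. The accompanying factors for $\GL_c^{(m)}\times\GL_k^{(m)}$ are multiplicative in both variables, a property left open in \cite[\S~3.1]{Kap20}. Since the zeta integrals of \cite{Kap20} do not appear here, we do not reprove their functional equations. The two constructions are compared in \S~\ref{sec:compare}.

We describe the proof. Let $c=2n$, $r=m/\gcd(m,2)$ and $d=rk$, and let $\rho$ be the Speh representation of $\GL_{dc}^{(m)}$ attached to $\tau$. Induce $|\det|^s\rho\otimes\pi$ to $\Sp_{(2d+1)c}^{(m)}$ and take the twisted Jacquet module for the nilpotent orbit $((2d+1)^c)$. Because $\rho$ is small, only the open cell contributes, and the result is $\pi$ itself (Proposition~\ref{prop:jacquet}). By Schur's lemma the intertwining operator acts on this module by a scalar.

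The unramified Jacquet integral is a polynomial in the Satake parameters of $\pi$. We determine it from its zeros and a bound on its degree. The global functional equation is then read off from a Fourier coefficient of an Eisenstein series. This coefficient is an integral over a compact set, so $\pi$ and $\tau$ do not have to be cuspidal. As a result, multiplicativity and the formulas for principal series follow by comparing global functional equations.

The framework is that of Rodier \cite{Rod}, Casselman and Shalika \cite{CS} and Shahidi. The idea that a Speh representation can make up for the lack of a model for $\pi$ is due to Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK}. Speh representations of coverings were constructed by Suzuki \cite{Suz} and Kaplan \cite{Kap19}. Representations induced from $\rho\otimes\pi$ were related to the doubling kernel by Ginzburg and Soudry \cite{GS}, and locally by Hou \cite{Hou}. Friedberg and Goldberg \cite{FG} defined local coefficients for certain non-generic representations using Bessel models. Our degree bound uses a passage to the residue field which is familiar from Iwahori--Whittaker models \cite{ArB}; compare also \cite{Zel}. The globalization argument is Henniart's \cite{Hen}, as used in \cite{HL,Kap20}, with a different choice of test functions.

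\section{Preliminaries}

\subsection{The groups and their coverings}\label{sec:groups}
Fix $m\geq1$ and put $r=m/\gcd(m,2)$. Local and global fields have characteristic $0$ and contain $\mu_{2m}$. Each comes with an embedding $\mu_m\to\C^*$, which defines the word genuine. As in \cite{Kap20}, archimedean places are complex; this is automatic for $m>1$. Every such local field is a completion of such a number field. Let $\psi_F$ be the standard additive character, obtained from that of $\Q$ by the trace, and put $\psi_b(x)=\psi(bx)$. For non-archimedean $F$ we use the usual notation $\OO,\varpi,q$, and call $F$ \emph{unramified} if $m=1$ or $|2m|=1$.

We recall the standard properties of $\Sp_{2l}^{(m)}$ and its subgroup $\GL_l^{(m)}$ (\cite{Mat}, \cite[\S~1]{Kap19}). The covering splits over unipotent subgroups, over the group $K$ of $\OO$-points when $F$ is unramified, over the complex points, and globally over the rational points. These splittings are compatible, and we use them without comment. The direct factors of a Levi subgroup commute in the covering. The diagonal torus has a section $\mathbf{s}$, compatible with the splittings, such that
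\[
\mathbf{s}(t)\mathbf{s}(t')=\prod_{i=1}^l(t_i,t_i')_m^{-1}\,\mathbf{s}(tt').
\]
Since $-1\in F^{*m}$, this section commutes with conjugation by signed permutation matrices. Conjugation by $\left(\begin{smallmatrix}&I_l\\-I_l\end{smallmatrix}\right)$ is an involution $*$ of $\GL_l^{(m)}$. It lifts the inverse transpose with respect to the antidiagonal.

\subsection{Representations}
Representations are smooth and genuine. Parabolic induction is normalized, and for general linear groups it is denoted by $\times$. The basic local theory holds for coverings: see \cite{KS,FP} for the geometric lemma, the cuspidal support and the Bernstein decomposition, \cite{BJ} for Langlands quotients, \cite{FS} for intertwining operators and \cite{GWZ} for derivatives. For Eisenstein series see \cite{MW}. Cuspidal representations are irreducible but need not be unitary.

Throughout, $G$ is $\GL_c$, or $\Sp_c$ with $c=2n$. Put $\nu=|\det|^{1/r}$. For a representation $\pi$ of $G^{(m)}$ with a central character, let $\pi(-1)=\pi(\mathbf{s}(-I_c))$ and
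\[
\widetilde\pi=\pi^*,\quad\omega_\pi(b)=\pi(\mathbf{s}(b^rI_c))\quad(G=\GL_c),\qquad
\widetilde\pi=\pi,\quad\omega_\pi=1\quad(G=\Sp_c).
\]
We call $\pi$ \emph{fully induced} if it is induced from an irreducible supercuspidal representation of a standard Levi subgroup. Over $\C$ this means a principal series. Every irreducible representation is a quotient of a fully induced one. The \emph{twists} of $\pi$ are obtained by multiplying the inducing data by powers of $|\det|$ on each general linear block.

\subsection{Principal series and unramified $L$-functions}\label{sec:tate}
An irreducible representation of $\GL_1^{(m)}$ is determined by its central character, and the center is the preimage of $F^{*r}$. Let $\theta$ be the representation in which $\mathbf{s}(a)$, $a\in F^{*r}$, acts by the Weil factor $\gamma_{\psi_F}(a)$ if $m\equiv2\,(4)$, and trivially otherwise. Then $\widetilde\theta\cong\theta$ and $\omega_\theta^2=1$. Every irreducible representation has the form $\chi\theta$ for a quasi-character $\chi$ of $F^*$. Globally $\otimes_v\theta_v$ is automorphic (cf.\ \cite[\S~II.1]{KP}).

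Let $\pi$ and $\tau$ be the principal series of $G^{(m)}$ and $\GL_k^{(m)}$ induced from $\otimes_j\mu_j\theta$ and $\otimes_i\chi_i\theta$. Let $\Omega$ be the multiset of characters
\[
\{(\mu_j\chi_i)^r\}\quad(G=\GL_c),\qquad
\{(\mu_j^{\pm1}\chi_i)^r\}\cup[\{\chi_i^r\}]\quad(G=\Sp_c).
\]
Here and below, terms in square brackets are present only for odd $m$. Using Tate's factors \cite{Tate}, put
\[
\gT(s,\pi\times\tau,\psi)=\prod_{\omega\in\Omega}\gamma(s,\omega,\psi).
\]
For unramified $\pi$ and $\tau$ put $L(s,\pi\times\tau)=\prod_{\omega\in\Omega}L(s,\omega)$. This is the $L$-function of \cite{Kap20}.

We use the same notation for irreducible constituents of $\pi$ and $\tau$. Over a non-archimedean field this is justified by the uniqueness of the cuspidal support. Over $\C$,
\begin{equation}\label{eq:tateC}
\gamma(s,z^a\bar z^b,\psi_\C)=i^{a-b}(2\pi)^{2s-1+a+b}\,\Gamma(1-s-b)/\Gamma(s+a)
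\end{equation}
is a function of $a$ times a function of $b$, so $\gT$ depends only on the infinitesimal characters.

\section{Representations of type $(d,c)$}

\subsection{Definition and basic properties}
Let $F$ be non-archimedean, or finite, in which case there is no covering. Let $X=Fx\oplus Z$ be a vector space. The stabilizer of $x$ in $\GL(X)$ is $\GL(Z)\ltimes\{1+\ell(\cdot)x:\ell\in Z^\vee\}$. The characters of the second factor are $\ell\mapsto\psi(\ell(z))$ with $z\in Z$. Thus a representation of the stabilizer is the space of compactly supported sections of an equivariant sheaf on $Z$. Its stalk at $0$ is denoted $\Psi^-$, and its stalk at a nonzero vector $\Phi^-$. The derivatives of a representation $\rho$ of $\GL(X)^{(m)}$ are $\rho^{(j)}=\Psi^-(\Phi^-)^{j-1}\rho$. This differs from the convention of \cite{BZ76,BZ77} by $*$.

We say that $\rho$ has \emph{height} $\leq d$ if $\rho^{(j)}=0$ for all $j>d$, or equivalently $(\Phi^-)^d\rho=0$. By the Leibniz rule, heights add under $\times$.

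Suppose $X=\oplus_iX^i$ is graded and $e$ is an endomorphism of degree $1$. Let $N_X$ be the group of $u$ such that $u-1$ lowers degrees, with the character $\psi_e(u)=\psi(\tr eu)$. We denote coinvariants by $J$. If $X^i=F^c$ for $1\leq i\leq d$ and $e$ is the shift $X^i\to X^{i+1}$, write $J_{d,c}=J_{N_X,\psi_e}$. A linear form on $J_{d,c}(\rho)$ is a $(d,c)$ \emph{functional}. We say that $\rho$ is of \emph{type} $(d,c)$ if it has height $\leq d$ and $\dim J_{d,c}(\rho)=1$.

\begin{lemma}\label{lem:chain}
Let $\rho$ be a representation of $\GL(X)^{(m)}$ of height $\leq d$.
\begin{enumerate}[leftmargin=*]
\item If $e^d$ does not vanish on the lowest nonzero $X^i$, then $J_{N_X,\psi_e}(\rho)=0$.
\item If $\dim X=dc$, then $J_{d,c}(\rho)\cong J_{d,c-1}(\rho^{(d)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1$ be homogeneous of lowest degree, and suppose $x_{i+1}=e^ix_1\neq0$ for $i\leq j$. Complete $x_1,\ldots,x_{j+1}$ to a homogeneous basis. Let $Z_i$ be the span of the basis vectors other than $x_1,\ldots,x_i$, and let $N_i$ be the stabilizer of $x_{i+1}$ in $N_{Z_i}$. Then $N_0=N_X$. Regard $\rho_i=(\Phi^-)^i\rho$ as a representation of the stabilizer of $x_{i+1}$ in $\GL(Z_i)$. We claim that
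\[
J_{N_{i-1},\psi_e}(\rho_{i-1})\cong J_{N_i,\psi_e}(\rho_i),\qquad1\leq i\leq j.
\]
Indeed $N_{i-1}=N_{Z_i}\ltimes R$, where $R$ consists of the elements $1+\ell(\cdot)x_i$ with $\ell$ vanishing in degrees $\leq\deg x_i$. On such an element $\psi_e$ equals $\psi(\ell(x_{i+1}))$. Hence $J_{R,\psi_e}$ restricts the sheaf $\rho_{i-1}$ to the set of vectors of $Z_i$ which are congruent to $x_{i+1}$ modulo lower degrees. This set is the orbit $N_{Z_i}/N_i$, and the claim follows from Frobenius reciprocity.

For (1) take $j=d$. For (2) take $j=d-1$ and the standard basis. Then $N_{d-1}=N_{Z_d}$ because $x_d$ has top degree, and $\rho_{d-1}=\rho^{(d)}$ because $\Phi^-\rho_{d-1}=0$.
\end{proof}

For unramified $F$, let $K_1<K$ be the kernel of reduction modulo $\varpi$. We use the same symbol for its intersection with a subgroup.

\begin{lemma}\label{lem:finite}
If $F$ is unramified and $\rho$ has height $\leq d$, then so does the representation $\rho^{K_1}$ of the finite general linear group.
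\end{lemma}
\begin{proof}
Let $\sigma$ be a representation of the stabilizer of a basis vector. View it as a sheaf on $Z=F^a$, using a character of conductor $\varpi\OO$. An element of $\Phi^-(\sigma^{K_1})$ is a $K_1$-invariant section supported on $z+\varpi\OO^a$, where $z$ is a basis vector. This set is one $K_1$-orbit, so the section is determined by its value at $z$. Thus $\Phi^-(\sigma^{K_1})$ embeds in $(\Phi^-\sigma)^{K_1}$. Apply this $d$ times.
\end{proof}

\subsection{The representation $\rho_c(\tau)$}\label{sec:speh}
For a supercuspidal representation $\tau$ of $\GL_k^{(m)}$, let $\rho_c(\tau)$ be the unique irreducible quotient of
\[
\nu^{(rc-1)/2}\tau\times\nu^{(rc-3)/2}\tau\times\cdots\times\nu^{(1-rc)/2}\tau.
\]
Over $\C$, $\tau$ is a character and $\rho_c(\tau)$ is the product of the $r$ characters $\nu^{(r+1-2j)/2}\tau\circ\det$ of $\GL_c$, $1\leq j\leq r$. For a fully induced $\tau=\tau_1\times\cdots\times\tau_a$ put $\rho_c(\tau)=\rho_c(\tau_1)\times\cdots\times\rho_c(\tau_a)$. The uniqueness of the Langlands quotient gives $\rho_c(\tau)^*\cong\rho_c(\tau^*)$.

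We assume the following for all $c\geq1$, for the given $k$ and all smaller ranks.
\begin{enumerate}[leftmargin=*,label=(H\arabic*)]
\item If $F$ is non-archimedean and $\tau$ is supercuspidal, the highest derivative of $\rho_c(\tau)$ has order $rk$ and is a twist of $\rho_{c-1}(\tau)$. Here $\rho_0(\tau)=\C$.
\item If $\tau$ is a cuspidal representation of $\GL_k^{(m)}(\A)$, there is an irreducible discrete automorphic representation $\EE_c(\tau)$ of $\GL_{rkc}^{(m)}(\A)$ with a nonzero $(rk,c)$ Fourier coefficient. Each $\tau_v$ is a quotient of a fully induced $\tau_v^\circ$, independent of $c$, such that $\EE_c(\tau)_v$ is a quotient of $\rho_c(\tau_v^\circ)$.
\end{enumerate}
Four conjectures are assumed in \cite[\S~2.2]{Kap20}. Hypothesis (H1) is the supercuspidal case of the first. Under these conjectures, $\EE_c(\tau)$ is the residual representation of \cite[Theorems~53, 54]{Kap19} (numbered as in \cite{Kap20}), and the condition on its local components is the content of the second and third. For $m\leq2$ both hypotheses are known properties of ordinary Speh representations (see \cite{CFGK,CFGoK}), since twisting by a Weil factor identifies the representations of $\GL_k^{(2)}$ and $\GL_k$. The case $k=1$ is treated in \S~\ref{sec:k=1}.

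Let $\Theta_l$ be the theta representation, the unique irreducible quotient of $\nu^{(l-1)/2}\theta\times\cdots\times\nu^{(1-l)/2}\theta$. Thus $\rho_c(\chi\theta)=\chi\Theta_{rc}$. It is also the unique irreducible subrepresentation of the product in the reverse order, and its Jacquet modules are twists of tensor products of theta representations (\cite[\S~I.2]{KP}, \cite{Gao17}, cf.\ \cite[Theorem~5.1]{Kab}). If $F$ and $\theta$ are unramified, then $\Theta_l$ is unramified, and it has no Whittaker functional when $l>r$ (\cite[Proposition~3.5]{Gao18a}). So in this case every $\Theta_l$ has height $\leq r$.

\section{The local coefficients}

\subsection{The setup}\label{sec:setup}
Fix $d\geq1$. Let $l>d$ if $G=\GL_c$, and $l=2d+1$ if $G=\Sp_c$. Let $V=V^1\oplus\cdots\oplus V^l$ with $V^i=F^c$, and let $e$ be the shift $V^i\to V^{i+1}$. If $G=\GL_c$ put $H=\GL(V)$. If $G$ is the group of the symplectic form $(\,,)$, put $H=\Sp(V)$ for the form
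\[
\langle x,y\rangle=\sum_i(-1)^i(x_i,y_{l+1-i}).
\]
Let $Q<H$ be the group of block upper triangular matrices and $N$ its unipotent radical. Define
\[
\psi_N(u)=\psi\Big(\sum_i\tr u_{i,i+1}\Big),
\]
where $i<l$ for $\GL_c$ and $i\leq d$ for $\Sp_c$. In the latter case $\tr u_{i,i+1}=\tr u_{l-i,l-i+1}$. The diagonal copy $G^\triangle$ of $G$ fixes $\psi_N$.

Let $P=M_P\ltimes U_P$ be the stabilizer of $V^1\oplus\cdots\oplus V^d$. Let $P'$ be the stabilizer of $V'=V^1\oplus\cdots\oplus V^{l-d}$, and $U$ its unipotent radical. Let $w\in H$ be the block permutation which sends $V^{l-d+i}$ identically to $V^i$ for $i\leq d$ and is completed as follows. For $\GL_c$ it is cyclic. For $\Sp_c$ it is the identity on $V^{d+1}$ and sends $V^i$ to $V^{d+1+i}$ by $(-1)^{d+1}$. We lift $w$ as a product of integral unipotent elements of the ambient symplectic group.

We have $N=w^{-1}(N\cap M_P)w\ltimes U$, and $\psi_N(w^{-1}uw)=\psi_N(u)$ for $u\in N\cap M_P$. Also $w$ commutes with $G^\triangle$ in the covering. Indeed the commutator is a character of $G$, and it is trivial on the torus by \S~\ref{sec:groups}.

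\begin{lemma}\label{lem:orbits}
Let $F$ be non-archimedean or finite. Let $X\subset V$ be a subspace, isotropic if $G=\Sp_c$, with $X\cap V'\neq0$. Let $P_X<H$ be its stabilizer. Let $\rho\otimes\Pi$ be a representation of the Levi quotient of $P_X$, where $\rho$ is a representation of $\GL(X)^{(m)}$ of height $\leq d$. Then $J_{N\cap P_X,\psi_N}(\rho\otimes\Pi)=0$.
\end{lemma}
\begin{proof}
By the Bruhat decomposition we may conjugate by $N$ and assume that $X$ is graded, and that a Levi subgroup of $P_X$ is given by a graded decomposition of $V$.

Let $x\in V^i$ and let $\ell$ be a linear form on $V^{i+1}$, extended by zero. For $\GL_c$ put $u_{x,\ell}=1+\ell(\cdot)x$. For $\Sp_c$ write $\ell=\langle\cdot,y\rangle$ with $y\in V^{l-i}$, and put $u_{x,\ell}=1+\langle\cdot,y\rangle x+\langle\cdot,x\rangle y$. Then $u_{x,\ell}\in N$ and
\[
\psi_N(u_{x,\ell})=\psi(\ell(ex)).
\]
For $\Sp_c$ this holds because exactly one of $i$ and $l-i$ is at most $d$.

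If $x\in X$ and $\ell|_X=0$, then $u_{x,\ell}$ lies in the unipotent radical of $P_X$ and acts trivially. So the coinvariants vanish unless $eX\subset X$. In that case $N\cap\GL(X)=N_X$, and the displayed formula shows that $\psi_N$ restricts to $\psi_e$. The lowest degree of $X$ is at most $l-d$, and $e^d$ is injective in these degrees. Now apply Lemma~\ref{lem:chain}(1).
\end{proof}

\begin{proposition}\label{prop:jacquet}
Let $F$ be non-archimedean, let $\rho$ have height $\leq d$, and let $\Pi$ be arbitrary.
\begin{enumerate}[leftmargin=*]
\item If $\dim X>dc$, then $J_{N,\psi_N}(\Ind_{P_X}^H(\rho\otimes\Pi))=0$.
\item The Jacquet integral $f\mapsto\int_Uf(wu)\psi_N^{-1}(u)\,du$, defined for $f$ supported in $PwU$, induces an isomorphism
\[
J_{N,\psi_N}(\Ind_P^H(\rho\otimes\Pi))\cong J_{N\cap M_P,\psi_N}(\rho\otimes\Pi).
\]
Its extension to all $f$ is polynomial in the unramified twists of the inducing data.
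\end{enumerate}
\end{proposition}
\begin{proof}
The points of $P_X\backslash H$ are the translates of $X$. In (1) all of them meet $V'$, which has codimension $dc$. In (2) those which do not meet $V'$ form the open orbit $P\backslash PwU$. By Lemma~\ref{lem:orbits} and the localization principle \cite[\S~6]{BZ76}, the other orbits contribute nothing. On the open orbit the isomorphism is Frobenius reciprocity.

It follows that the $\psi_N$-average of any $f$ over a large compact open subgroup of $N$ is supported in $PwU$. Applying this with coefficients in the ring of regular functions on the variety of twists gives the last assertion.
\end{proof}

Whenever the Jacquet integral converges absolutely for all $f$, it is equivariant and so equals this extension.

\begin{corollary}\label{cor:type}
Let $\tau$ be a fully induced representation of $\GL_k^{(m)}$. The space of $(rk,c)$ functionals on $\rho_c(\tau)$, continuous if $F=\C$, is one-dimensional. It is spanned by an iterated Jacquet integral $\lambda$, which is holomorphic in the twists of $\tau$. For non-archimedean $F$, $\rho_c(\tau)$ has height $\leq rk$.
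\end{corollary}
\begin{proof}
Let $F$ be non-archimedean. For supercuspidal $\tau$ use (H1) and Lemma~\ref{lem:chain}(2). Then use Proposition~\ref{prop:jacquet}(2) for $\GL(V)$ and induction on the number of factors. Over $\C$, $\rho_c(\tau)$ is a product of characters of $\GL_c$, and the statement is a theorem of Wallach \cite{Wal}; see also \cite[\S~2.1, \S~3.1]{CFGoK}.
\end{proof}

\subsection{Jacquet integrals and intertwining operators}
From now on $d=rk$, and $l=d+1$ for $\GL_c$ unless stated otherwise. Thus $M_P=\GL_{dc}\times G$. We take $\psi=\psi_F$ and the self-dual measures on root subgroups. Let $\tau$ be fully induced, and let $\pi$ be a quotient of a fully induced representation. Put
\[
\rho_s=\nu^{s+(rc-1)/2}\rho_c(\tau),\qquad I(s)=\Ind_P^H(\rho_s\otimes\pi),\qquad I'(s)=\Ind_{P'}^H((\rho_s\otimes\pi)^w),
\]
where $\sigma^w(x)=\sigma(wxw^{-1})$. The intertwining operator $M:I(s)\to I'(s)$ is the meromorphic continuation of $Mf(h)=\int_Uf(wuh)\,du$. It is invertible for $s$ outside a countable set. Define maps with values in the space of $\pi$ by
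\[
Wf=\int_U(\lambda\otimes1)f(wu)\,\psi_N^{-1}(u)\,du,\qquad
W'f'=\int_{U_P}(\lambda\otimes1)f'(w^{-1}u)\,\psi_N^{-1}(u)\,du.
\]
The pair $(I'(s),W')$ has the same form as $(I(1-s-rc),W)$ for the data $(\widetilde\pi,\widetilde\tau)$. For $\GL_c$ one first applies $*$, which inverts $\psi$. So the results on $W$ apply to $W'$.

By Corollary~\ref{cor:type}, the diagonal $\GL_c$ acts on $\lambda$ by a character $\eta_s$ of its covering. Since $w$ commutes with $G^\triangle$,
\begin{equation}\label{eq:equiv}
W(g\cdot f)=(\eta_s\otimes\pi)(g)\,Wf,\qquad W'(g\cdot f')=(\eta_s\otimes\pi)(g)\,W'f'
\end{equation}
for $g$ in the preimage of $G^\triangle$.

\begin{proposition}\label{prop:C}
Let $F$ be non-archimedean, and let $\pi,\tau$ be fully induced. There is a nonzero $C(s,\pi,\tau)\in\C(q^{-s})$, jointly rational in the twists of $\pi$ and $\tau$, such that
\begin{equation}\label{eq:C}
W=C(s,\pi,\tau)\,W'M.
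\end{equation}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:jacquet}(2), $W$ and $W'$ identify $J_{N,\psi_N}(I(s))$ and $J_{N,\psi_N}(I'(s))$ with the space of $\pi$. Hence $W'M=DW$ for an operator $D$, which is rational in all parameters and invertible for generic $s$. By \eqref{eq:equiv}, $D$ is an endomorphism of $\pi$. For generic twists the geometric lemma shows that $\pi$ has only scalar endomorphisms, so $D$ is always scalar. Put $C=D^{-1}$.

Conjugation by a scalar matrix twists $\rho_s$ by an arbitrary character of $F^*/F^{*r}$. So the isomorphism class of $\rho_s$, and hence $C$, depends only on $q^{-s}$.
\end{proof}

Equation \eqref{eq:C} passes to quotients of $\pi$. Over $\C$ it will come from the global theory, for which we need only the following.

\begin{lemma}\label{lem:arch}
Let $F=\C$, and let $f$ be a standard section, finite under the maximal compact subgroup. Then $Wf$ and $W'Mf$ are meromorphic jointly in $s$ and the twists of $\pi$ and $\tau$. For fixed $\pi$ and $\tau$, the maps $W$ and $W'M$ are meromorphic in $s$ and not identically zero.
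\end{lemma}
\begin{proof}
We may assume $\pi$ is a principal series. By \eqref{eq:equiv}, $Wf$ stays in a finite-dimensional space, so it suffices to consider its value at the identity. In the cone of convergence this value is $\int_Nf(w_0u)\psi_N^{-1}(u)\,du$ for a Weyl element $w_0$, where $f$ is viewed as a vector in a degenerate principal series. Writing $f$ in Pl\"ucker coordinates gives a finite sum of integrals
\[
\int_Np(u)\prod_j\Delta_j(u)^{-z_j}\,\psi_N^{-1}(u)\,du.
\]
Here $p$ and $\Delta_j\geq1$ are polynomials in the real coordinates of $u$, the product of the $\Delta_j$ grows at least like a positive power of $\|u\|$, and the $z_j$ are affine coordinates on the space of twists.

Such integrals are meromorphic in $z$ by Bernstein's argument \cite{Ber}. Namely, the integrand and its integral shifts lie in a holonomic module over $\C(z)$, and the quotient of this module by the images of the partial derivatives is finite-dimensional. So the integral satisfies a recurrence in the direction $(1,\ldots,1)$ with rational coefficients.

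By Corollary~\ref{cor:type}, $\lambda$ is locally bounded in the twists by one continuous seminorm. So the integral over $U$ converges locally uniformly for $\Real(s)\gg0$, and no line with fixed $\pi,\tau$ lies in the polar set. Sections supported in $PwU$ show that $W\neq0$ in this range. The same applies to $W'$ for $\Real(s)\ll0$, and $M$ is generically invertible.
\end{proof}

\subsection{The $\gamma$-factor}
Put $c'=c+1$ if $G=\Sp_c$ and $m$ is odd, and $c'=c$ otherwise. For $G=\Sp_0$, $\gamma(s,\pi\times\tau,\psi)$ means $\gamma(s,\theta\times\tau,\psi)$ if $m$ is odd and $1$ if $m$ is even.

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. Let $G$ range over the groups $\GL_c$ and $\Sp_c$. To irreducible admissible representations $\pi$ of $G^{(m)}$ and $\tau$ of $\GL_k^{(m)}$, and a nontrivial $\psi$, one can attach a nonzero meromorphic function $\gamma(s,\pi\times\tau,\psi)$, rational in $q^{-s}$ for non-archimedean $F$, with the following properties.
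\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item Unramified twisting: $\gamma(s,\pi\times|\det|^{s_0}\tau,\psi)=\gamma(s+rs_0,\pi\times\tau,\psi)$.
\item Multiplicativity: let $\tau$ be a constituent of $\tau_1\times\cdots\times\tau_b$, and let $\pi$ be a constituent of the representation induced from $\sigma_1\otimes\cdots\otimes\sigma_a\otimes\pi'$. All factors are irreducible, and $\pi'$ is absent for $\GL_c$. Then $\gamma(s,\pi\times\tau,\psi)=\prod_j\gamma(s,\pi\times\tau_j,\psi)$ and
\[
\gamma(s,\pi\times\tau,\psi)=
\begin{cases}
\prod_i\gamma(s,\sigma_i\times\tau,\psi)&G=\GL_c,\\
\gamma(s,\pi'\times\tau,\psi)\prod_i\gamma(s,\sigma_i\times\tau,\psi)\gamma(s,\widetilde\sigma_i\times\tau,\psi)&G=\Sp_c.
\end{cases}
\]
\item Unramified factors: for unramified data, $\gamma(s,\pi\times\tau,\psi)=L(1-s,\widetilde\pi\times\widetilde\tau)/L(s,\pi\times\tau)$.
\item Dependence on $\psi$: $\gamma(s,\pi\times\tau,\psi_b)=\omega_\pi(b)^k\omega_\tau(b)^{c'}|b|^{kc'(s-1/2)}\gamma(s,\pi\times\tau,\psi)$.
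\item Duality: for $G=\Sp_c$, $\gamma(s,\widetilde\pi\times\tau,\psi)=\gamma(s,\pi\times\tau,\psi)$.
\item Functional equation: $\gamma(s,\pi\times\tau,\psi)\gamma(1-s,\widetilde\pi\times\widetilde\tau,\psi^{-1})=1$.
\item $\GL_1^{(m)}\times\GL_1^{(m)}$ factors: $\gamma(s,\pi\times\tau,\psi)$ is Tate's factor $\gamma(s,\omega_\pi\omega_\tau,\psi)$.
\item $F=\C$: $\gamma(s,\pi\times\tau,\psi)=\epsilon(s,\varphi,\psi)L(1-s,\varphi^\vee)/L(s,\varphi)$, where $\varphi=\oplus_{\omega\in\Omega}\,\omega$ is formed from the Langlands data of $\pi$ and $\tau$.
\item Crude functional equation: let $\pi,\tau$ be cuspidal, let $\psi$ be a nontrivial character of $F\backslash\A$, and let all data be unramified outside the finite set $S$. Then $L^S(s,\pi\times\tau)$ is meromorphic and
\[
L^S(s,\pi\times\tau)=\prod_{v\in S}\gamma(s,\pi_v\times\tau_v,\psi_v)\,L^S(1-s,\widetilde\pi\times\widetilde\tau).
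\]
\end{enumerate}
Properties \textup{(ii)}, \textup{(iv)}, \textup{(vii)} and \textup{(ix)} determine the factors over every local field.
\end{theorem}

In the notation of \cite{Kap20}, $\varphi$ is the tensor product parameter of $\pi^r$ and $\tau^r$, where for $\Sp_c$ and even $m$ one replaces $\pi^r$ by its theta lift to $\SO_{c+1}(\C)$ (see \cite{AB}). The factor $\gamma(s,\sigma\times(\tau\otimes\widetilde\tau),\psi)$ of \cite{Kap20} corresponds to the product $\gamma(s,\sigma\times\tau,\psi)\gamma(s,\widetilde\sigma\times\tau,\psi)$ in (ii).

\section{Proof of Theorem~\ref{thm:main}}

For $\Sp_c$, the local coefficient contains a factor which depends only on $\tau$. We remove it by a division. Let $\pi_0$ be the principal series induced from $|\cdot|^{2n}\theta\otimes|\cdot|^{2n-2}\theta\otimes\cdots\otimes|\cdot|^2\theta$. For any quantity $\Phi(\pi)$ put
\[
\Phi^\flat=\Phi(\pi)\quad(G=\GL_c),\qquad\Phi^\flat=\Phi(\pi)/\Phi(\pi_0)\quad(G=\Sp_c).
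\]

\subsection{Uniqueness}\label{sec:unique}
\begin{lemma}\label{lem:globalize}
Let $v_0$ be a finite place of a number field $F$. Every supercuspidal representation $\sigma$ of $G^{(m)}(F_{v_0})$ is a component of a cuspidal representation whose other components are constituents of principal series.
\end{lemma}
\begin{proof}
Choose genuine functions $\phi_v\in C_c^\infty(G^{(m)}(F_v))$ with $\phi_v(1)\neq0$ as follows. At the unramified places other than $v_0$, take $\phi_v$ right $K$-invariant and supported on the preimage of $K$. At the remaining finite places take $\phi_v$ in a prescribed Bernstein component of the right regular representation: that of $\sigma$ at $v_0$, and that of a principal series elsewhere. These components are nonzero and stable under translation, so we can arrange $\phi_v(1)\neq0$. At infinity take supports so small that $\phi=\otimes\phi_v$ vanishes on $G(F)-\{1\}$.

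The Poincar\'e series $\sum_{y\in G(F)}\phi(yg)$ is nonzero and compactly supported modulo $G(F)$. It is cuspidal because of $\phi_{v_0}$. For $\GL_c$, integrate it against a unitary character of the central subgroup $\R_{>0}$, chosen so that the result is nonzero. Now take a nonzero projection to an irreducible summand of the cuspidal spectrum. The projection is equivariant, so the components of this summand are unramified or lie in the chosen Bernstein components. A twist by a power of $|\det|$ makes the component at $v_0$ equal to $\sigma$.
\end{proof}

Two systems of factors satisfying (ii) and (vii) agree on constituents of principal series. By Lemma~\ref{lem:globalize}, (ix) and (iv), they agree on pairs of supercuspidal representations. By (ii) they agree everywhere.

\subsection{Unramified factors}
Call $F$ \emph{good} if it is unramified, $\psi$ has conductor $\OO$, and the $(r,c)$ functional on $\Theta_{rc}$ is nonzero on the unramified vector. The last condition is empty for $m=1$. Almost all completions of a number field are good, because the $(r,c)$ Fourier coefficient of $\EE_c(\theta)$ is nonzero on some factorizable vector.

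Let $F$ be good, and let $\pi,\tau$ be principal series with unramified $\mu_j,\chi_i$. Let $\xi^0$ and $\phi^0$ be the unramified vectors of $\rho_c(\tau)$ and $\pi$. Let $f^0\in I(s)$ and $f'^0\in I'(s)$ be the unramified sections with value $\xi^0\otimes\phi^0$ at the identity.

\begin{proposition}\label{prop:unr}
There are functions $p,a,p'$ of $s$ and $\tau$, independent of $\pi$, such that
\[
Wf^0=\frac{p\,\phi^0}{L(s+rc,\widetilde\pi\times\tau)},\qquad
Mf^0=\frac{a\,L(s,\widetilde\pi\times\tau)}{L(s+rc,\widetilde\pi\times\tau)}f'^0,\qquad
W'f'^0=\frac{p'\,\phi^0}{L(1-s,\pi\times\widetilde\tau)}.
\]
For $\GL_c$ we have $a=1$ and $p=p'=\lambda(\xi^0)$. In both cases $C(s,\pi,\tau)^\flat=\gT(s,\widetilde\pi\times\tau,\psi)^\flat$.
\end{proposition}
\begin{proof}
The representation $\rho_s$ embeds in the product of the representations $\nu^{s+h}\chi_i\theta$, where $1\leq i\leq k$ and $0\leq h<rc$. In the Gindikin--Karpelevich formula \cite[Corollary~7.4]{Gao18b}, the roots involving $\mu_j$ contribute $L(s+h,\omega)/L(s+h+1,\omega)$ for $\omega=(\chi_i\mu_j^{-1})^r$, and for $\Sp_c$ also for $\omega=(\chi_i\mu_j)^r$. The product over $h$ telescopes, which gives the second formula. The third formula is a case of the first, which we now prove.

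When the inducing exponents tend to infinity in the positive chamber, the Jacquet integral of an unramified section tends to the contribution of $U(\OO)$. Since $F$ is good, it follows that $\lambda(\xi^0)\neq0$ for generic $\chi$. For such $\chi$, $\eta_s$ is trivial on $K$, so $Wf^0$ is unramified by \eqref{eq:equiv}. Hence $Wf^0=\mathcal P\phi^0$, where $\mathcal P$ is a Laurent polynomial in $q^{-s/r}$, the $\chi_i(\varpi)$ and $z_j=\mu_j(\varpi)$. Put
\[
\mathcal Q=\prod_{i,j,\epsilon}\big(1-\chi_i(\varpi)^rz_j^{\epsilon r}q^{-s-rc}\big),
\]
where $\epsilon=-1$ for $\GL_c$ and $\epsilon=\pm1$ for $\Sp_c$. Thus $\mathcal Q=L(s+rc,\widetilde\pi\times\tau)^{-1}$, except for a factor independent of $\pi$ when $G=\Sp_c$ and $m$ is odd.

\emph{Step 1: $\mathcal Q$ divides $\mathcal P$.} Suppose the factor with $(i,j,\epsilon)=(k,1,-1)$ vanishes. Then $\mu_1\theta\cong\nu^{s+rc}\chi_k\theta$, and
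\[
\nu^{s+rc/2}\chi_k\Theta_{rc+1}\subset\nu^{s+(rc-1)/2}\chi_k\Theta_{rc}\times\mu_1\theta.
\]
The left side is unramified and has height $\leq r$. By induction in stages, $f^0$ lies in a subrepresentation $\Ind_{P_X}^H(\rho\otimes\Pi)$ with $\dim X=dc+1$ and $\rho$ of height $\leq rk=d$. So $\mathcal P=0$ by Proposition~\ref{prop:jacquet}(1).

For generic $\chi$ and $\mu$, intertwining operators permute the $\chi_i$, realize the action of the Weyl group of $G$ on $\mu$, and preserve the unramified lines. So $\mathcal P$ vanishes on the zeros of every factor of $\mathcal Q$. These factors are squarefree and pairwise coprime.

\emph{Step 2: the degree of $\mathcal P$ in $z_j$.} Let $t\in H$ act on $V^i$ by $\varpi^{i-l+d}$. Then $\psi'(u)=\psi_N(tut^{-1})$ is a character of $N(\OO)$, inflated from the character $\psi_N$ for a nontrivial additive character of the residue field. Put
\[
f=\int_{N(\OO)}\psi'(u)^{-1}\,ut^{-1}\cdot f^0\,du.
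\]
Let $Q^-$ be the parabolic subgroup opposite to $Q$. The vector $t^{-1}\cdot f^0$ is fixed by $K_1\cap Q^-$; note that this pro-$p$ group has only one splitting. Since $N(\OO)K_1=N(\OO)(K_1\cap Q^-)$, the section $f$ is fixed by $K_1$ and transforms under $N(\OO)$ by $\psi'$.

Thus $f|_K$ is an $(N,\psi_N)$-eigenvector in the representation of $H(\mathbb F_q)$ induced from $\rho_s^{K_1}\otimes\pi^{K_1}$. By Lemmas~\ref{lem:finite} and~\ref{lem:orbits} it is supported on the open orbit. For $u\in U$, the point $Pwu$ reduces into that orbit only if $u\in U(\OO)$. Hence $t\cdot f$ is supported in $Pw\,tU(\OO)t^{-1}$. Since $t\cdot f$ is a $\psi_N$-average of $f^0$,
\[
Wf^0=W(t\cdot f)=\mathrm{vol}(tU(\OO)t^{-1})\int_{N(\OO)}(\lambda\otimes1)f^0(wtut^{-1})\,\psi'(u)^{-1}\,du.
\]
Write $wut^{-1}\in bK$ with $b$ upper triangular. The element $wtw^{-1}$ is trivial on the block $V^{d+1}$ of $G$. So the integrand, evaluated at $1\in G$, depends on $\mu$ only through $\prod_j\mu_j(b_j)$, where the $b_j$ are diagonal entries of $b$. Since $b\in Kt^{-1}K$, their valuations lie between the extreme valuations of $t^{-1}$. Therefore the exponents of $z_j$ in $\mathcal P$ lie in $[-d,0]$ for $\GL_c$ and in $[-d,d]$ for $\Sp_c$.

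\emph{Step 3: conclusion.} Both endpoints of the interval occur as exponents of $z_j$ in $\mathcal Q$. So $\mathcal P/\mathcal Q$ is independent of the $z_j$, and the first formula follows. As $\Real(s)\to\infty$, $p$ tends to $\lambda(\xi^0)$. For $\GL_c$, twisting $I(s)$ by a power of $|\det|$ shifts $s$ and $\mu$ without changing $\mathcal P$ or $\mathcal Q$. So $p$ is constant in $s$ and equals $\lambda(\xi^0)$. The formula for $C^\flat$ now follows from \eqref{eq:C} for generic $\chi$, and by rationality for all $\chi$.
\end{proof}

\subsection{Crude functional equation}
Let $F$ be a number field. Let $\pi$ be induced from a cuspidal representation of a standard Levi subgroup of $G$, and let $\tau=\tau_1\times\cdots\times\tau_b$ with $\tau_j$ cuspidal. Put $\EE=\EE_c(\tau_1)\times\cdots\times\EE_c(\tau_b)$ and $\tau_v^\circ=\tau_{1,v}^\circ\times\cdots\times\tau_{b,v}^\circ$. We call $(\pi,\tau)$ an \emph{Eisenstein pair} if the inducing data are so positive that the Eisenstein series of $\pi$ and of $\EE$ converge absolutely. These series then embed $\pi$ in the space of automorphic forms, since a section can be recovered from the constant term. Cuspidal pairs are Eisenstein pairs, and the exponents of $\pi_0$ are in the range of convergence.

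\begin{proposition}\label{prop:global}
Let $(\pi,\tau)$ be an Eisenstein pair and $S$ a sufficiently large finite set of places. For each $v\in S$, including the complex places, \eqref{eq:C} holds for $(\pi_v,\tau_v^\circ)$ with a nonzero meromorphic scalar $C_v(s)$. Moreover, as meromorphic functions,
\[
L^S(s,\widetilde\pi\times\tau)^\flat=\prod_{v\in S}C_v(s)^\flat\;L^S(1-s,\pi\times\widetilde\tau)^\flat.
\]
\end{proposition}
\begin{proof}
In the general setup of \S~\ref{sec:setup}, let $E(h,f)$ be an absolutely convergent Eisenstein series induced from automorphic representations of the two factors of $M_P$. Suppose the first has height $\leq d$ at some finite place. Then
\begin{equation}\label{eq:unfold}
\int_{N(F)\backslash N(\A)}E(uh,f)\psi_N^{-1}(u)\,du=\int_{U(\A)}f^\psi(wuh)\psi_N^{-1}(u)\,du,
\end{equation}
where $f^\psi$ is the $\psi_N$-Fourier coefficient of $f$ along $N\cap M_P$. Indeed the term of a non-open orbit in $P(F)\backslash H(F)/N(F)$ contains a Fourier coefficient along $N\cap P_X$, and this vanishes by Lemma~\ref{lem:orbits}.

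By (H2) and Corollary~\ref{cor:type}, the Fourier coefficient of each $\EE_c(\tau_j)$ is a nonzero product of local functionals. Apply \eqref{eq:unfold} for $\GL(V)$ and use induction on $b$. The $(d,c)$ Fourier coefficient of the Eisenstein series of $\EE$ is then an absolutely convergent product of nonzero Jacquet integrals. So it equals $\otimes_v\lambda_v$, where all $\lambda_v$ are nonzero and $\lambda_v(\xi_v^0)=1$ for $v\notin S$.

Now let $f=\otimes f_v$ be a standard section induced from $\nu^{s+(rc-1)/2}\EE\otimes\pi$, finite under the maximal compact subgroup, with $f_v=f_v^0$ for $v\notin S$. Let $A,B,A'$ be the products over $v\notin S$ of the three scalars in Proposition~\ref{prop:unr}. They converge and are nonzero for $\Real(s)\gg0$, $\Real(s)\gg0$ and $\Real(s)\ll0$ respectively. By \eqref{eq:unfold} and \eqref{eq:equiv}, the Fourier coefficient of $E(h,f)$ restricts on $G^\triangle$ to $\eta_s$ times the automorphic form attached to
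\[
A(s)\bigotimes_{v\in S}Wf_v\otimes\bigotimes_{v\notin S}\phi_v^0\in\pi.
\]
These vectors lie in a fixed finite-dimensional space. The Eisenstein series and the local integrals are meromorphic, hence so is $A$. Similarly $A'$ is meromorphic, and so is $B$ because the global intertwining operator is.

The series $E(h,f)$ is an Eisenstein series with discrete data on a smaller Levi subgroup, restricted to a line which meets the cone of convergence. So it satisfies $E(h,f)=E(h,Mf)$ (\cite[IV.1.10, VI.2.1]{MW}). Taking Fourier coefficients,
\[
A\bigotimes_{v\in S}W=BA'\bigotimes_{v\in S}W'M.
\]
Equal nonzero tensor products of linear maps have proportional factors. This gives the scalars $C_v$, with $\prod_{v\in S}C_v=BA'/A$. Finally, Proposition~\ref{prop:unr} gives $(B/A)^\flat=L^S(s,\widetilde\pi\times\tau)^\flat$ and $(1/A')^\flat=L^S(1-s,\pi\times\widetilde\tau)^\flat$.
\end{proof}

\subsection{The case $F=\C$}
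For $\alpha,\beta\in\{0,1\}$ define, over any local field,
\[
\vartheta(s,\pi,\tau)=
\begin{cases}
\pi(-1)^\alpha\,\tau(-1)^\beta\,\omega_\pi(r)^{-k}\,\omega_\tau(r)^c\,|r|^{kcs}&G=\GL_c,\\
\pi(-1)^\alpha&G=\Sp_c.
\end{cases}
\]
This factor is $1$ for unramified data, and its product over all places is $1$ for an Eisenstein pair.

\begin{proposition}\label{prop:complex}
Let $F=\C$. Then \eqref{eq:C} holds for all principal series. There are $\alpha,\beta$ and $\kappa_\C\in\C^*$, depending only on $m$, $G$ and $k$, such that
\[
C(s,\pi,\tau)^\flat=\kappa_\C\,\vartheta(s,\pi,\tau)\,\gT(s,\widetilde\pi\times\tau,\psi)^\flat.
\]
\end{proposition}
\begin{proof}
First let $m=1$. In this case the preceding results hold for any $\psi$. We use the field $\Q(\sqrt{-2})$, which has class number one and units $\pm1$. Choose its additive character to have conductor $\OO_v$ at every finite place, so that all finite places are good.

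Absorb $s$ in the $\chi_i$, and let $\xi=(\chi_i,\mu_j)$ be the tuple of inducing characters of $\C^*$. For any odd place $v$, $\xi$ is the infinite component of a tuple of Hecke characters unramified outside $v$. If every entry of $\xi$ is even, no ramification is needed. By Proposition~\ref{prop:global}, \eqref{eq:C} holds for an open set of twists of $\xi$, and by Lemma~\ref{lem:arch} for all twists.

Put $\delta=C^\flat/\gT^\flat$ at every place. Propositions~\ref{prop:unr} and~\ref{prop:global} and Tate's functional equation give
\[
\delta(\xi|\cdot|^z)\,\delta_v(\xi_v|\cdot|_v^z)=1,
\]
where $z$ is a tuple of complex variables. So the first factor has the period $2\pi i/\log q_v$ in each variable, for every odd $v$. These periods generate a dense subgroup of $i\R$, hence both factors are constant in $z$. Likewise $\delta(\xi)=1$ when $\xi$ is even. Globalizing $\xi$ and $\xi'$ with two different places and multiplying the Hecke characters, we get $\delta(\xi\xi')=\delta(\xi)\delta(\xi')$. Thus $\delta(\xi)$ is a product of some of the signs $\chi_i(-1)$ and $\mu_j(-1)$.

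For generic $\xi$, permuting the $\chi_i$ or the $\mu_j$ does not change the isomorphism class of $\rho_s\otimes\pi$. So $\delta$ is symmetric, and $\delta=\pi(-1)^\alpha\tau(-1)^\beta$. For $\Sp_c$, taking $\pi=\pi_0$ shows $\beta=0$.

To pass from $\psi$ to $\psi_b$, apply \eqref{eq:C} to $t\cdot f$, where $t$ acts on $V^i$ by $b^{d+1-i}$, and move $t$ to the left in both integrals. For $\Sp_c$, $C$ changes by a factor independent of $\pi$. For $\GL_c$ we have $wtw^{-1}=\diag(t_0,b^dI_c)$ and $t=\diag(bt_0,I_c)$ with the same $t_0$, so $C$ is multiplied by a constant times $\prod_{i,j}(\chi_i\mu_j^{-1})(b)$. In both cases $\delta$ changes by a constant. This proves the case $m=1$.

For general $m$ the covering splits, and $\rho_s$ is the representation of the case $m=1$, $s=0$ attached to the $d$ characters $\chi_i|\cdot|^{(s+h)/r}$, $0\leq h<r$. By \eqref{eq:tateC} and Gauss's multiplication formula,
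\[
\prod_{h=0}^{r-1}\gamma((s+h)/r,\omega,\psi_\C)=\omega(r^r)\,|r|^{s-1/2}\,\gamma(s,\omega^r,\psi_\C).
\]
Applying this to the characters $\omega=\chi_i\mu_j^{-1}$, and for $\Sp_c$ also to $\chi_i\mu_j$, gives the result. The last step is the one used in \cite[\S~3.2]{Kap20}.
\end{proof}

We fix these values of $\alpha$ and $\beta$ from now on.

\subsection{Principal series and the definition of $\gamma$}
\begin{proposition}\label{prop:ps}
For every local field $F$ there is $\kappa_F\in\C^*$, depending on $m$, $G$ and $k$, such that for all principal series
\[
C(s,\pi,\tau)^\flat=\kappa_F\,\vartheta(s,\pi,\tau)\,\gT(s,\widetilde\pi\times\tau,\psi)^\flat.
\]
For a number field $F$, almost all $\kappa_{F_v}$ equal $1$, and $\prod_v\kappa_{F_v}=1$.
\end{proposition}
\begin{proof}
Let $F$ be a number field, and let $S$ be a finite set of finite places containing those which are not good. Regard $\delta_v=C^\flat/(\vartheta\gT^\flat)$ as a rational function of the tuple $\xi_v$ of inducing characters. By Propositions~\ref{prop:unr}--\ref{prop:complex} and Tate's functional equation,
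\[
\kappa_\C^{[F:\Q]/2}\prod_{v\in S}\delta_v(\xi_v|\cdot|_v^z)=1
\]
for every tuple $\xi$ of Hecke characters unramified outside $S$.

The map $\prod_{v\in S}F_v^*\to\A^*/F^*\prod_{v\notin S,\,v\nmid\infty}\OO_v^*$ is injective. By Pontryagin duality, the unitary Hecke characters unramified outside $S$ therefore restrict to a dense set of unitary characters of $\prod_{v\in S}F_v^*$. After clearing denominators, the identity extends by continuity to all unitary $(\xi_v)_{v\in S}$, and then to all quasi-characters. Since the $\xi_v$ now vary independently, each $\delta_v$ is constant. The product formula follows.
\end{proof}

For fully induced $\pi$ and $\tau$ define, first for $\GL_c$ and then for $\Sp_c$,
\begin{equation}\label{eq:def}
\gamma(s,\widetilde\pi\times\tau,\psi_F)=\frac{C(s,\pi,\tau)^\flat}{\kappa_F\,\vartheta(s,\pi,\tau)}\,\gamma_0(s,\tau).
\end{equation}
Here $\gamma_0=1$ for $\GL_c$, and for $\Sp_c$
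\[
\gamma_0(s,\tau)=[\gamma(s,\theta\times\tau,\psi_F)]\prod_{j=1}^n\gamma(s+2rj,\theta\times\tau,\psi_F)\,\gamma(s-2rj,\theta\times\tau,\psi_F).
\]
The function $L^S(s,\pi_0\times\tau)$ is the corresponding product of shifts of $L^S(s,\theta\times\tau)$. So Propositions~\ref{prop:global} and~\ref{prop:ps} give:
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $\gamma=\gT$ for all principal series.
\item The identity in (ix) holds for $\psi_F$, large $S$, and all cuspidal or sufficiently positive Eisenstein pairs. The factor at $v$ is computed from $\tau_v^\circ$ and any fully induced representation with quotient $\pi_v$.
\end{enumerate}

\subsection{Multiplicativity}
Over $\C$, (ii) follows from (a) and \S~\ref{sec:tate}. Let the local field be non-archimedean, and write it as a completion $F_{v_0}$. Let $\pi$ and $\tau$ be induced from supercuspidal data $\sigma_i,\pi'$ and $\tau_j$. We claim that for $\Sp_c$
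\begin{equation}\label{eq:mult}
\gamma(s,\pi\times\tau,\psi)=\prod_j\gamma(s,\pi'\times\tau_j,\psi)\prod_{i,j}\gamma(s,\sigma_i\times\tau_j,\psi)\gamma(s,\widetilde\sigma_i\times\tau_j,\psi),
\end{equation}
and that the same holds for $\GL_c$ without the factors involving $\pi'$ and $\widetilde\sigma_i$.

Globalize each supercuspidal representation by Lemma~\ref{lem:globalize}, and twist by powers of $|\det|$ to obtain an Eisenstein pair. Apply (b) to this pair, and to each cuspidal pair on the right side of \eqref{eq:mult}. The partial $L$-functions satisfy the analogue of \eqref{eq:mult} by definition. By (a), \eqref{eq:mult} holds at every $v\neq v_0$. Hence it holds at $v_0$. This proves the claim for an open set of twists, and by rationality for all twists.

By \eqref{eq:mult}, the factor depends only on the cuspidal supports. For irreducible $\pi$ and $\tau$ we may therefore define it using any fully induced representations of which they are constituents. Then (ii) follows from \eqref{eq:mult}.

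\subsection{The remaining properties}
Define the factor for $\psi=(\psi_F)_b$ by the formula in (iv). The multiplier there is a character of $b$. Indeed $\omega_\tau/\omega_\theta^k$ is a character, and similarly for $\pi$ on $\GL_c$, while $\omega_\theta^2=1$, and $\omega_\theta=1$ for odd $m$. So (iv) holds for every $\psi$. The multiplier is compatible with (ii), agrees with that of $\gT$ for principal series, and satisfies the product formula. Hence (ii), (a) and (b) hold for every $\psi$.

Now (a) gives (iii), (vii) and (viii). Property (ix) follows from (b), where (iii) allows us to shrink $S$. Property (i) is clear from \eqref{eq:def}, since $\rho_s$ and $\vartheta$ depend only on $\nu^s\tau$. Property (v) holds because $\widetilde\pi=\pi$.

Finally, the system $\gamma(1-s,\widetilde\pi\times\widetilde\tau,\psi^{-1})^{-1}$ also satisfies (ii), (iv), (vii) and (ix). So (vi) follows from \S~\ref{sec:unique}. The theorem is proved.\qed

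\section{Complements}

\subsection{The case $k=1$}\label{sec:k=1}
Here (H2) holds with $\EE_c(\tau)$ a global theta representation; the construction of \cite{Kap19} is unconditional in this case. By the description of the Jacquet modules of $\Theta_{rc}$, (H1) amounts to two statements over every non-archimedean field:
\begin{enumerate}[leftmargin=*]
\item $\Theta_r$ has a unique Whittaker functional.
\item $\Theta_l$ has no Whittaker functional for $l>r$.
\end{enumerate}
The first is known from the global argument of Kazhdan and Patterson (\cite[Theorem~II.2.5]{KP}, and for these coverings \cite[proof of Proposition~5.7]{Gao21}). For ramified fields the second is proved in \cite{Kap20}. We deduce it from the local coefficient instead.

The case $G=\GL_1$, $k=1$ of Proposition~\ref{prop:ps} uses only (1) and the unramified case of (2). It shows that $C(s,\theta,\theta)$ has a pole at $s=1$. At this point $M$ converges and is nonzero, and \eqref{eq:C} gives $W'M=0$. Since $W'$ is injective on $J_{N,\psi_N}(I'(1))$ and this functor is exact, the image of $M$ has no Whittaker functional. But $I(1)$ is a quotient of $\nu^r\theta\times\cdots\times\nu\theta\times\theta$, so this image has a twist of $\Theta_{r+1}$ as a quotient. This proves (2) for $l=r+1$. For larger $l$, $\Theta_l$ is a quotient of a product of twists of $\Theta_{r+1}$ and $\Theta_{l-r-1}$, and the Leibniz rule applies.

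\subsection{Comparison with the doubling factors}\label{sec:compare}
The list of properties in \cite[\S~4.3]{Kap20} is phrased differently from ours in two places. First, the factor for $\Sp_0$ and odd $m$ is $\gamma(s,\tau\times\theta,\psi)$ there. It equals $\gamma(s,\theta\times\tau,\psi)$ by the argument of \S~\ref{sec:unique}. Second, $\omega_\tau^{c'}$ in (iv) is replaced by $\eta_\tau^c[\omega_\tau\eta_\theta^k]$, where $\eta_\tau(b)$ is the scalar by which $\mathbf{s}(bI_{rk})$ acts on the Whittaker functional of $\rho_1(\tau)$. Since $c$ is even, the next lemma shows that the two expressions are equal.

\begin{lemma}
We have $\eta_\tau^2=\omega_\tau^2$, and $\eta_\theta=1$ for odd $m$.
\end{lemma}
\begin{proof}
The involution $*$, composed with conjugation by $\diag(1,-1,\ldots)$, preserves $\Theta_r$ and the Whittaker character and inverts $\mathbf{s}(bI_r)$. Hence $\eta_\theta^2=1$. For odd $m$ the central character of $\Theta_r$ gives $\eta_\theta^r=1$, so $\eta_\theta=1$.

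Since $\eta_{\chi\theta}=\chi^r\eta_\theta$, the character $\eta_\tau^2/\omega_\tau^2$ is trivial for $k=1$. By Proposition~\ref{prop:jacquet}(2) it is multiplicative in $\tau$, so it remains to treat supercuspidal $\tau$. Globalize $\tau$ by Lemma~\ref{lem:globalize}. The Whittaker coefficient of $\EE_1(\tau)$ is invariant under rational scalar matrices, so $\prod_v\eta_{\tau_v}^2/\omega_{\tau_v}^2$ is a Hecke character. It is trivial at all places but one, hence trivial.
\end{proof}

\begin{remark}
Granting the results of \cite{Kap20}, which were not used above, one can also identify the factors themselves. The Rankin--Selberg factor of \cite[\S~3]{Kap20} for $c=k=1$ satisfies (ix), and it equals Tate's factor over $\C$ and for unramified data. By the proof of Proposition~\ref{prop:ps}, for $\psi=\psi_F$ it is Tate's factor times a constant $\epsilon_F$, and its local functional equation forces $\epsilon_F=\pm1$. By \S~\ref{sec:unique}, the doubling factor for $\GL_c$ is then $\gamma(s,\pi\times\tau,\psi)\gamma(s,\widetilde\pi\times\tau,\psi)$, and the doubling factor for $\Sp_c$ is $[\epsilon_F^k]\,\gamma(s,\pi\times\tau,\psi)$.
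\end{remark}

\end{document}
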